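\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sE}{\mathsf{E}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Boundary crossing and conics]{The Brownian boundary crossing problem is explicitly solvable only for conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which smooth curves can have an explicit Brownian first passage density. As a function of the starting point and of time, the density satisfies an algebraic partial differential equation when the curve is an arc of a conic. For any other smooth curve, and all but countably many volatilities, it satisfies none. This excludes every formula built from finitely many analytic functions of one variable and from series or integrals of eigenfunctions of ordinary differential operators. We also show that straight lines are the only smooth curves for which the density generically satisfies an algebraic ordinary differential equation in time. The proofs combine time inversion, an arithmetic property of the zeros of the Airy function and the outer billiard around the dual curve.
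\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $B$ be a standard Brownian motion and let $f\in\mathcal{C}^\infty([0,t_*),\R)$, where $0<t_*\leq\infty$. For a volatility $\sigma>0$ and a starting point $x<f(0)$, set
\[
T^f=\inf\{0<t<t_*;\ x+\sigma B_t=f(t)\},\qquad \mathbb{P}(T^f\in dt)=p^f_\sigma(x,t)\,dt,
\]
with $\inf\emptyset=\infty$. Knowing $p^f$ amounts to knowing the law of the first passage time of $B$ over the curves $(f-x)/\sigma$.

Formulas are available in three classical cases. For straight lines there is the Bachelier--L\'evy formula. Square roots lead to parabolic cylinder functions, see Breiman \cite{Br} and Novikov \cite{No}. Parabolas lead to Airy functions, see Groeneboom \cite{Gr} and Salminen \cite{Sa}. Alili and Patie \cite{AP1} showed that a solution for $f$ gives one for
\[
S^{(\beta)}(f)(t)=(1+\beta t)f\Big(\frac{t}{1+\beta t}\Big),
\]
and so added square roots of quadratic polynomials and reciprocals of affine functions to the list. In \cite{AP2} they record as open the problem of finding an explicit expression for a general curve.

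Every curve in this list is a conic section. Our aim is to prove that the list cannot be extended beyond conics. To give the statement a meaning, we use the test of Hilbert and Ostrowski \cite{Os} for functions of two variables. Any formula of the types just mentioned, even if it involves new special functions and an arbitrary spectrum, forces $p^f_\sigma$ to satisfy an algebraic partial differential equation. We show that such an equation exists for uncountably many $\sigma$ if and only if $f$ is a conic. For the cubic $a+bt^3$, for instance, there is none, whatever the volatility.

The method can be described briefly. After time inversion, we expand the density for small $\sigma$ near a line tangent to the curve. The leading term is the function of Groeneboom whose Fourier transform is $1/\Ai$, and we prove that it satisfies no algebraic differential equation. As a consequence, any algebraic equation for $p^f$ yields a linear one. As $\sigma\to0$, the linear equation produces an algebraic first integral for the elastic reflection of straight lines on the curve. This reflection is an outer billiard, and such an integral exists only for conics.

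The demand for explicit laws comes largely from sequential analysis, see \cite{RS,Le}. For general curves one has integral equations and series of multiple integrals \cite{Fe1,DW,Pe}, asymptotic expansions \cite{Fe2} and the method of images \cite{Da,Le}. The earlier results closest to ours delimit the reach of particular methods. Kalnins and Miller \cite{KM} classified the separable coordinates for the Schr\"odinger form of the heat equation. Alili and Patie \cite{AP2} and Muravey \cite{Mu} determined the crossing identities produced by Lie symmetries. Our result concerns the density itself and does not depend on the way a formula is found. Differential transcendence has been used in a similar spirit for lattice walks, see \cite{DHRS}.

Section \ref{prelim} specifies the formulas under consideration and sets up the small volatility expansion. Section \ref{main} contains the main results and reduces them to two propositions. These are proved in Section \ref{parabola}, on the parabola, and in Section \ref{billiard}, on outer billiards. We end with comments on what is left open.

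\section{Preliminaries}\label{prelim}

\subsection{Explicit formulas and conics}\label{explicit}
A smooth function $u(x,t)$ satisfies an \emph{algebraic pde} on an open set if a non-zero polynomial in $x$, $t$, $u$ and finitely many partial derivatives of $u$ vanishes there. An \emph{algebraic ode} is defined in the same way for functions, or formal series, in one variable.

Let $\mathcal E$ be the class of analytic functions satisfying an algebraic pde on a given connected open set. It is stable under arithmetic operations and differentiation, and it contains every analytic solution of a non-trivial polynomial differential equation with coefficients in $\mathcal E$, see \cite[Chap.~II]{Ko}. Hence it contains the following functions.
\begin{enumerate}
\item All analytic functions of $x$ alone or of $t$ alone, all holonomic functions, and all primitives of elements of $\mathcal E$.
\item Every $w=F(u)$, where $u\in\mathcal E$ and $F$ is an arbitrary analytic function of one variable. Indeed, $u_xw_t=u_tw_x$.
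\item Every analytic $u=\int\varphi(x,z)\psi(t,z)\,\mu(dz)$ which can be differentiated under the integral sign, where $\mu$ is any measure and $\mathcal L\varphi=z\varphi$, $\mathcal M\psi=z\psi$. Here $\mathcal L$ and $\mathcal M$ are linear differential operators in $x$ and in $t$ respectively, of any positive orders and with arbitrary analytic coefficients. Indeed, $\mathcal Lu=\mathcal Mu$.
\end{enumerate}
We call a function \emph{explicit} if it is obtained by finitely many of these operations. The formulas for lines, square roots, parabolas and their images by $S^{(\beta)}$ are explicit in this sense.

We say that $f$ is a \emph{conic} if its graph lies on an algebraic curve of degree at most $2$. This holds if and only if Monge's equation
\begin{equation}\label{monge}
\big(|f''|^{-2/3}\big)'''=0
\end{equation}
is satisfied wherever $f''\neq0$. Note that \eqref{monge} prevents $f''$ from tending to $0$ at a finite endpoint of a component of $\{f''\neq0\}$, so that $f''$ then vanishes everywhere or nowhere.

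\subsection{Integral equations and time inversion}
We write $h=\sigma^2$, $p=p^f_\sigma$ and $\phi_t(y)=(2\pi ht)^{-1/2}e^{-y^2/2ht}$. The density $p$ is continuous in $t$, and the strong Markov property gives
\begin{equation}\label{master}
\phi_t(y-x)=\int_0^t\phi_{t-s}(y-f(s))\,p(x,s)\,ds,\qquad y>f(t).
\end{equation}
Applying $-h\partial_y-f'(t)$ and letting $y\downarrow f(t)$, one obtains
\begin{multline}\label{volterra}
p(x,t)=\Big(\frac{f(t)-x}{t}-f'(t)\Big)\phi_t(f(t)-x)\\
-\int_0^t\Big(\frac{f(t)-f(s)}{t-s}-f'(t)\Big)\phi_{t-s}(f(t)-f(s))\,p(x,s)\,ds,
\end{multline}
see \cite{Fe1,Pe}. The kernel is $\sqrt{t-s}$ times a smooth function, and the free term is flat at $t=0$. Both are holomorphic in $(x,\sigma)$ near any admissible real point. Taking $t-s$ as variable of integration, we see that the $j$th time derivative of the $n$th term of the Neumann series is locally uniformly $O(M_j^n/n!)$. Thus \eqref{volterra} has a unique continuous solution, $p$ is smooth, and each $\partial_t^jp$ is analytic in $(x,\sigma)$.

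We now invert time. Put $\tau=1/t$ and
\[
g(\tau)=\tau f(1/\tau),\qquad v=g'(\tau)-x,\qquad p(x,t)=t^{-1}\phi_t(f(t)-x)\,q(x,\tau).
\]
Then $g'(\tau)=f(t)-tf'(t)$ and $g''(\tau)=t^3f''(t)$, and \eqref{master} becomes
\begin{equation}\label{inverted}
\int_{\tau_1}^\infty\phi_{\tau-\tau_1}\big(g(\tau)-y_1-x(\tau-\tau_1)\big)\,q(x,\tau)\,d\tau=1,\qquad y_1>g(\tau_1).
\end{equation}
Let $m(\tau,r)=\int_0^1(1-\theta)g''(\tau+\theta r)\,d\theta$. With $m=m(\tau,hu)$, define
\begin{align*}
Ka(\tau)&=\int_0^\infty(2\pi u)^{-1/2}e^{-u(v+hum)^2/2}\,a(\tau+hu)\,du,\\
Ha(\tau)&=h\int_0^\infty(u/2\pi)^{1/2}\,m\,e^{-u(v+hum)^2/2}\,a(\tau+hu)\,du .
\end{align*}
Equation \eqref{inverted} with $y_1\downarrow g(\tau_1)$ and equation \eqref{volterra} read
\begin{equation}\label{KH}
Kq=1,\qquad q=v+Hq .
\end{equation}

\begin{lemma}\label{smooth}
Let $\tau_*>1/t_*$ and let $I$ be a compact interval, far enough to the left that $v\geq1$ on $I\times[\tau_*,\infty)$. For each $j$ there is $h_j>0$ such that $q$, as a function of $(x,\tau,h)$, extends to $I\times[\tau_*,\infty)\times[0,h_j]$ with bounded continuous derivatives up to order $j$.
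\end{lemma}

\begin{proof}
All the derivatives of $g$ of positive order are bounded on $[\tau_*,\infty)$. The quantity $v+hum$ is an average of values of $v$, so it is at least $1$. Hence each derivative in $(x,\tau,h)$ of the kernel of $h^{-1}H$ is bounded by a polynomial in $u$ times $e^{-u/2}$. For the norm $\sum_{|\alpha|\leq j}\delta^{|\alpha|}\|\partial^\alpha a\|_\infty$, the operator $h^{-1}H$ is therefore bounded uniformly in $\delta,h_j\leq1$. Multiplication by $h$ has norm at most $h_j+j\delta$. So $H$ is a contraction for small $\delta$ and $h_j$. The fixed point of $a\mapsto v+Ha$ equals $q$, by uniqueness in \eqref{volterra}.
\end{proof}

\subsection{The small volatility expansion}\label{expansion}
Set $\zeta=h/v^3$. Replace $u$ by $u/v^2$ in the integrals and expand in powers of $h$. This gives the formal operators
\begin{equation}\label{formalK}
vK=1+\sum_{n\geq1}\zeta^nK_n,\qquad H=\sum_{n\geq1}\zeta^nH_n .
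\end{equation}
Here $K_n$ and $H_n$ are finite combinations of the operators $v^k\partial_\tau^k$, with coefficients which are polynomials in $g'',vg''',v^2g^{(4)},\dots$ By Lemma \ref{smooth} and \eqref{KH}, the Taylor series of $q$ in $h$ is
\[
(vK)^{-1}v=v\sum_{n\geq0}\zeta^nQ_n(g'',vg''',\dots),\qquad Q_0=1,\quad Q_1=g''/2,
\]
where the $Q_n$ are polynomials. This is a form of Ferebee's expansion \cite{Fe2}. When $g''$ is a constant $\kappa$, the series reduces to $vC(\kappa\zeta)$, which defines a universal series $C(\zeta)=1+\zeta/2+\cdots$.

Now fix $\tau_0$ with $\kappa=g''(\tau_0)\neq0$. Equations \eqref{inverted} and \eqref{KH} keep their form if we move the origin of $\tau$ to $\tau_0$, subtract from $g$ its tangent at that point and subtract $g'(\tau_0)$ from $x$. In these \emph{normalized coordinates}, $g(\tau)=\kappa\tau^2/2+O(\tau^3)$. Replacing $g$ by its Taylor series turns the expansion of $q$ into an element $\hat q$ of
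\[
\mathcal R=\C[[\tau,v,\zeta]],\qquad\text{where}\quad x=g'(\tau)-v,\quad h=\zeta v^3 .
\]
We give $\tau,v,\zeta$ the weights $1,1,0$. Then
\begin{equation}\label{leading}
\hat q=vC(\kappa\zeta)+\text{terms of weight at least }2 .
\end{equation}
The derivatives $\partial_x$ and $\partial_\tau$ always refer to the coordinates $(x,\tau,h)$. The operators $v\partial_x$ and $v\partial_\tau$ preserve each ideal $\zeta^n\mathcal R$ and do not lower weights. The same is then true of $vK$ and $H$, and $vK$ is injective on $\mathcal R$.

Identities for $q$ whose coefficients are smooth in $\tau$ and polynomial in $x$ and $h$ pass to $\hat q$. Indeed, each of their Taylor coefficients in $h$ is a Laurent polynomial in $v$, which vanishes identically if it vanishes for $x\in I$.

\section{Main results and proofs}\label{main}

\noindent With the notation above, our main result is the following.

\begin{theorem}\label{thm}
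Let $f\in\mathcal C^\infty([0,t_*),\R)$.
\begin{enumerate}
\item If $f$ is a conic, then $p^f_\sigma$ satisfies an algebraic pde on $(-\infty,f(0))\times(0,t_*)$ for every $\sigma>0$. Otherwise, it does so for at most countably many $\sigma$.
\item If $f$ is affine, then $t\mapsto p^f_\sigma(x,t)$ satisfies an algebraic ode on $(0,t_*)$ for every $(x,\sigma)$. Otherwise, it does so only for a set of pairs $(x,\sigma)$ of Lebesgue measure zero.
\end{enumerate}
\end{theorem}

The next statement applies, for instance, to polynomials of degree at least $3$, to $e^{\pm t}$, $\log(1+t)$ and $\sin t$, and to $(1+t)^\alpha$ for $\alpha\notin\{-1,0,\frac12,1,2\}$.

\begin{cor}\label{cor}
Assume that $f$ is analytic and is not a conic. Then, for all but countably many $\sigma$, there is no non-empty open set on which $p^f_\sigma$ is explicit. If $f(t)=bt^n$, with $b\neq0$ and $n\geq3$ an integer, this holds for every $\sigma$.
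\end{cor}

The proof rests on two propositions, which are established in Sections \ref{parabola} and \ref{billiard}, and on four lemmas.

\begin{proposition}\label{propC}
The series $C$ satisfies no algebraic ode.
\end{proposition}

Let $\gamma$ be a formal or analytic germ of smooth curve in $\C^2$, with non-zero curvature. A \emph{first integral} of the outer billiard around $\gamma$ is a formal series $A$ such that $A(M+e)=A(M-e)$ for $M\in\gamma$ and $e$ tangent to $\gamma$ at $M$. Such a series is constant on $\gamma$.

\begin{proposition}\label{propB}
If there is a first integral $A$ which is an algebraic function and has $dA\neq0$ at the base point, then $\gamma$ lies on a conic.
\end{proposition}

Until the end of Lemma \ref{algebraic} we work in normalized coordinates. We identify the line $y=\xi\tau+\eta$ with the point $(\xi,\eta)$. The tangents to the graph of $g$ form the dual curve $\gamma(\tau)=(g',g-\tau g')$. The two lines through $(\tau,g(\tau))$ with slopes $g'(\tau)\pm w$, which are exchanged by elastic reflection on $g$, are the points $\gamma(\tau)\pm w(1,-\tau)$. Since $(1,-\tau)$ is tangent to $\gamma$, this reflection is the outer billiard around $\gamma$.

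Put $E=g'(\tau)\xi-\xi^2/2=(g'(\tau)^2-w^2)/2$. By Weierstrass division, any $A\in\C[[\xi,\eta]]$ has a unique decomposition
\[
A(\xi,g(\tau)-\tau\xi)=(d_0A)(\tau,E)+\xi\,(d_1A)(\tau,E),
\]
and $A$ is a first integral if and only if $d_1A=0$. We give $\xi$ the weight $1$ and $\eta,E$ the weight $2$. The first lemma is a formal version of Melrose's interpolating Hamiltonian \cite{Me}.

\begin{lemma}\label{integral}
The map $d_1$ is a bijection from $\xi\,\C[[\xi,\eta]]$ onto $\C[[\tau,E]]$. There is a unique first integral $Z$ with $Z(0,\eta)=\eta$, and every first integral is a power series in $Z$. The coefficients of $Z$ are polynomials in $1/\kappa$ and the Taylor coefficients of $g$. With $\tilde Z=d_0Z$ we have, up to terms of weight at least $3$,
\[
Z=\eta+\frac{\xi^2}{2\kappa}+\cdots,\qquad \tilde Z=\frac{\kappa\tau^2}{2}-\frac E\kappa+\cdots .
\]
\end{lemma}

\begin{proof}
Assume first that $g=\kappa\tau^2/2$ and let $z=\eta+\xi^2/2\kappa$. On both lines we have $z=w^2/2\kappa$, so
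\[
d_1(\xi^iz^j)=\Big(\frac{w^2}{2\kappa}\Big)^j\,\frac{(\kappa\tau+w)^i-(\kappa\tau-w)^i}{2w}.
\]
For $i\geq1$, these polynomials are triangular with respect to the basis $\tau^{i-1}w^{2j}$ of $\C[\tau,E]$. Hence $d_1$ maps the multiples of $\xi$ of weight $n$ bijectively onto the polynomials of weight $n-1$. For general $g$, the map $d_1$ differs from this one by terms of higher weight, so it can be inverted weight by weight. We obtain $Z$ by subtracting from $\eta$ the multiple of $\xi$ having the same image. Finally, if $A$ is a first integral, then $A-A(0,Z)$ is a first integral divisible by $\xi$, so it vanishes.
\end{proof}

Next, we introduce the commuting operators
\[
\sY=h\partial_x+g(\tau)-x\tau,\qquad \sE=h\partial_\tau+xg'(\tau)-x^2/2 .
\]
They act on $q$ as $h\partial_x$ and $h\partial_\tau$ act on $P=e^{(xg(\tau)-x^2\tau/2)/h}q$, and they raise weights in $\mathcal R$ by at least $2$. Let $\mathcal A=\C[[x,\tau,h]]$ and let $\mathcal B$ be the algebra of formal series $\sum a_{ij}\sY^i\sE^j$ with $a_{ij}\in\mathcal A$. We give $x,\tau,\sY,\sE,h$ the weights $1,1,2,2,3$. The algebra $\mathcal B$ acts on $\mathcal R$. Since $[\sY,x]=[\sE,\tau]=h$, its quotient by $h$ is the commutative ring $\C[[x,\tau,Y,E]]$.

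\begin{lemma}\label{symmetry}
There is $L\in\mathcal B$ such that $L\hat q=0$ and $L\equiv Z(x,Y)-\tilde Z(\tau,E)$ modulo $h$.
\end{lemma}

\begin{proof}
Let $\xi$ and $\eta$ act on the solutions of $\partial_\tau U=\frac h2\partial_y^2U$ by $\xi=-h\partial_y$ and $\eta=y-\tau\xi$. Fix $y_1>g(\tau_1)$, put $U(y,\tau)=\phi_{\tau-\tau_1}(y-y_1)$ and let $\mathcal U$ be the span of the functions $\xi^kU$. Since $\eta U=(y_1-\tau_1\xi)U$ and $[\eta,\xi]=h$, the space $\mathcal U$ is stable under $\xi$ and $\eta$. Equation \eqref{inverted} and its derivatives in $y_1$ state that, for $V\in\mathcal U$,
\[
\int_{\tau_1}^\infty V(g(\tau),\tau)P(x,\tau)\,d\tau=\int_\R V(y,\tau)e^{(xy-x^2\tau/2)/h}\,dy=:\Lambda(V).
\]
The last integral does not depend on $\tau>\tau_1$. It shows that $\Lambda(\xi V)=x\Lambda(V)$ and $\Lambda(\eta V)=h\partial_x\Lambda(V)$. Hence $\Lambda(AU)=A(x,h\partial_x)\Lambda(U)$ for every non-commutative polynomial $A$ in $\xi,\eta$ with coefficients in $\C[h]$.

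The traces $U_k(\tau)=(\xi^kU)(g(\tau),\tau)$ satisfy $U_{k+2}=2g'U_{k+1}-2EU_k$, where $E$ now stands for $-h\,d/d\tau$. Therefore
\[
(AU)(g(\tau),\tau)=D_0U_0+D_1U_1,
\]
where $D_0=D_0(A)$ and $D_1=D_1(A)$ are polynomials in $E$ and $h$ with coefficients smooth in $\tau$. They are $\C[h]$-linear in $A$ and reduce to $d_0A$ and $d_1A$ modulo $h$. If $A$ has weight at least $n$, their Taylor series have weight at least $n-1$.

We integrate by parts in $\tau$, for $x\in I$ and small $h$. There are no boundary terms, because the $U_k$ are flat at $\tau_1$ and the integrands decay exponentially by Lemma \ref{smooth}. We then let $y_1\downarrow g(\tau_1)$ and use the jump relation for the kernel $U_1$. The result is
\begin{equation}\label{green}
vK\big(A(x,\sY)q-D_0^*q\big)=v\,(g'K+H-1)D_1^*q,
\end{equation}
where $(\sum a_kE^k)^*=\sum\sE^ka_k$. This identity passes to $\hat q$. By continuity with respect to the weight, it then holds for every formal series $A$ in $\xi,\eta,h$.

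Since $d_1Z=0$ and $d_1$ is onto, we can construct, order by order in $h$, a series $A=Z+hA_1+h^2A_2+\cdots$ with $D_1(A)=0$. As $vK$ is injective, \eqref{green} shows that $L=A(x,\sY)-D_0(A)^*$ annihilates $\hat q$.
\end{proof}

\begin{lemma}\label{linear}
The series $\sE^k\hat q$, $k\geq0$, are algebraically independent over $\mathcal A$. If the series $\sY^i\sE^j\hat q$ are algebraically dependent over $\mathcal A$, then there are finitely many $c_{ij}\in\C[[x,\tau]]$, not all zero, such that
\begin{equation}\label{HJ}
\sum c_{ij}(x,\tau)Y^iE^j=0\qquad\text{on}\quad Z(x,Y)=\tilde Z(\tau,E).
\end{equation}
\end{lemma}

\begin{proof}
The terms of lowest weight of $x$, $\tau$ and $h$ in $\mathcal R$ are $\kappa\tau-v$, $\tau$ and $\zeta v^3$. By \eqref{leading}, that of $\sE^k\hat q$ has weight $2k+1$. It is a combination of $C(\kappa\zeta),\dots,C^{(k)}(\kappa\zeta)$ with coefficients in $\C[\tau,v,\zeta]$, the last coefficient being non-zero. By Proposition \ref{propC}, all these terms of lowest weight are algebraically independent over $\C$.

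Let $e_k$ be an indeterminate of weight $2k+1$. A formal series in $x,\tau,h,e_0,e_1,\dots$ has finitely many monomials of each weight. Looking at its part of lowest weight, we see that the substitution $e_k\mapsto\sE^k\hat q$ is injective on such series. This proves the first assertion.

Up to terms of weight at least $3$, we have $L=\sY+\sE/\kappa+x^2/2\kappa-\kappa\tau^2/2$. Replacing a monomial $M\sY$ by $M(\sY-L)$ thus produces terms of lower degree in $\sY$ or of higher weight. Iterating, we get
\[
\sY^i\sE^j=B_{ij}L+\sum_{k\geq0}a_{ijk}\sE^k,\qquad B_{ij}\in\mathcal B,\quad a_{ijk}\in\mathcal A .
\]
So $\sY^i\sE^j\hat q$ is the image of the linear form $\ell_{ij}=\sum_ka_{ijk}e_k$. Under our assumption, finitely many of these forms are algebraically dependent over $\mathcal A$.

They are then linearly dependent. Otherwise they would remain linearly independent over the fraction field of $\mathcal A$ after setting $e_k=0$ for large $k$, and would be algebraically independent. Hence a non-trivial finite sum $\sum c_{ij}\sY^i\sE^j$, with $c_{ij}\in\mathcal A$ not all divisible by $h$, lies in $\mathcal BL$. Setting $h=0$ gives \eqref{HJ}.
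\end{proof}

\begin{lemma}\label{algebraic}
If \eqref{HJ} holds, then the outer billiard around $\gamma$ has an algebraic first integral with non-zero differential.
\end{lemma}

\begin{proof}
The hypersurface in \eqref{HJ} is smooth, with coordinates $x$, $\tau$ and $z=Z=\tilde Z$. We may thus assume that neither $x$ nor $\tau$ divides all the $c_{ij}$. Let $\mathbb K$ be the field of algebraic elements of $\C((\xi))$ over $\C(\xi)$.

Set $x=0$, so that $Y=\tilde Z$. Then \eqref{HJ} shows that
\[
F=\tilde Z(\tau,g'(\tau)\xi-\xi^2/2)=Z(\xi,g(\tau)-\tau\xi)=\sum F_n(\xi)\tau^n
\]
is a root of a non-zero polynomial with coefficients in $\mathbb K[[\tau]]$. Dividing this polynomial by a power of $\tau$ and setting $\tau=0$, we get $F_0\in\mathbb K$. The same argument applies to $(F-F_0)/\tau$, and so on. Thus all the $F_n$ lie in $\mathbb K$. If $Z=\sum Z_n(\xi)\eta^n$, then $F_n-(-\xi)^nZ_n$ is a combination of $Z_0,\dots,Z_{n-1}$ over $\C[\xi]$. It follows that $Z\in\mathbb K[[\eta]]$.

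Let $e$ be the inverse of the series $\tilde Z(0,\cdot)$. It is algebraic, because $e(Z_0(\xi))=-\xi^2/2$. So $A=e(Z)$ is a first integral with non-zero differential which belongs to $\mathbb K[[\eta]]$. Setting $\tau=0$ in \eqref{HJ} gives $\sum c_{ij}(\xi,0)\eta^iA^j=0$. The series $\eta^iA^j$ have their coefficients in $\mathbb K$ and are linearly dependent over $\C((\xi))$. They are therefore linearly dependent over $\mathbb K$, and $A$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We start with the negative statements, which we prove in a local form. Assume that, for uncountably many $\sigma$, $p$ satisfies an algebraic pde on a fixed open rectangle $I_0\times J$. We claim that \eqref{monge} holds at each $t_0\in J$ where $f''(t_0)\neq0$.

Such a pde is a linear relation, with coefficients depending only on $x$ and $\sigma$, between distinct monomials in $t$ and the derivatives of $p$. The Wronskian $W$ of these monomials with respect to $t$ therefore vanishes on $I_0\times J$. As a polynomial in $t$ and the derivatives of an indeterminate function, $W$ has integer coefficients and is homogeneous in the derivatives. It is not the zero polynomial, since distinct monomials are linearly independent over the constants. There are countably many possible $W$, so one of them vanishes for uncountably many $\sigma$. By analyticity, it vanishes for all $\sigma>0$, $x<f(0)$ and $t\in J$.

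Now use normalized coordinates at $\tau_0=1/t_0$. After division by $t^{-1}\phi_t(f(t)-x)$, the function $h^{i+j}\partial_x^i\partial_t^jp$ equals $(-t^{-2})^j\,\sY^i\sE^jq$ plus derivatives of $q$ of lower order. The coefficients are smooth in $\tau$ and polynomial in $x$ and $h$. Since $W$ is homogeneous and this change of variables is triangular, the series $\sY^i\sE^j\hat q$ are algebraically dependent over $\mathcal A$. By Lemmas \ref{linear} and \ref{algebraic} and Proposition \ref{propB}, the formal curve $\gamma$ is a conic. Duality preserves conics, and so does the projective map $(\tau,y)\mapsto(1/\tau,y/\tau)$. Hence the Taylor series of $f$ at $t_0$ is that of a conic, and the claim follows. Taking $J=(0,t_*)$ proves the second half of (1).

If $t\mapsto p(x,t)$ satisfies an algebraic ode for a non-negligible set of $(x,\sigma)$, the same argument gives a polynomial $W$ which involves time derivatives only. At a point where $f''\neq0$, the series $\sE^k\hat q$ would then be algebraically dependent over $\mathcal A$, contrary to Lemma \ref{linear}. So $f$ is affine. Together with the Bachelier--L\'evy formula, this proves (2).

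Finally, let $f$ be a conic. Put $\alpha=|f''|^{-2/3}$, or $\alpha=1$ if $f$ is affine. Then $\alpha$ is a polynomial of degree at most $2$ and $\lambda=\alpha f'-\frac12\alpha'f$ is affine. With
\[
b(y,s)=\tfrac12\alpha'(s)y+\lambda(s),\qquad c(y,s)=\tfrac14\alpha'(s)-h^{-1}\big(\tfrac14\alpha''y^2+\lambda'y\big),
\]
the operator $D=\alpha\partial_s+b\partial_y+c$ preserves the solutions of $\partial_sU+\frac h2\partial_y^2U=0$. Moreover $b(f(s),s)=\alpha(s)f'(s)$. Take $U(y,s)=\phi_{t-s}(y_1-y)$ with $y_1>f(t)$. Optional stopping gives
\[
(DU)(x,0)=\int_0^t\Big(\alpha(s)\frac{d}{ds}U(f(s),s)+c(f(s),s)U(f(s),s)\Big)p(x,s)\,ds .
\]
Express the left-hand side by \eqref{master} and integrate by parts. We obtain $\int_0^tU(f(s),s)r(s)\,ds=0$, where
\[
r(t)=\partial_t(\alpha p)-\tfrac h2\alpha(0)\partial_x^2p+b(x,0)\partial_xp+\big(c(x,0)-c(f(t),t)\big)p .
\]
As in the passage from \eqref{master} to \eqref{volterra}, $r$ solves the homogeneous Volterra equation. Hence $r=0$. Since $f$ is algebraic, multiplying this equation by its conjugates over $\R(t)$ and clearing denominators gives an algebraic pde.
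\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An explicit function satisfies an algebraic pde, and $f$ is not a conic on any interval. The first assertion follows by applying the claim above to each rectangle with rational vertices. For $f(t)=bt^n$ and $c>0$, Brownian scaling gives $c\,p^f_\sigma(c^nx,ct)=p^f_{\sigma'}(x,t)$ with $\sigma'=c^{1/2-n}\sigma$. So an algebraic pde on some open set for one volatility would give one for every volatility.
\end{proof}

\section{Brownian motion and parabolas}\label{parabola}

\noindent In this section we prove Proposition \ref{propC}. Consider the entire function
\[
G(v)=\frac1{4\pi i}\int_{i\R}\frac{e^{-zv}}{\Ai(z)}\,dz,
\]
which, up to scaling, is the one used by Groeneboom \cite{Gr} to express Chernoff's density. Let $-\lambda_1>-\lambda_2>\cdots$ be the zeros of $\Ai$. By residues, as in \cite{Gr},
\begin{equation}\label{dirichlet}
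G(-s)=\sum_{k\geq1}c_ke^{-\lambda_ks},\qquad c_k=\frac1{2\Ai'(-\lambda_k)}\neq0,\quad s>0 .
\end{equation}

An asymptotic expansion in powers of $1/w$ is called \emph{Gevrey} if, for some $M$, the remainder after $n$ terms is at most $M^{n+1}n!\,|w|^{-n}$ for all $n$. On a sector of opening larger than $\pi$, the holomorphic functions having such an expansion on closed subsectors form a differential algebra. By Watson's theorem, they are determined by their expansions, see \cite{Ba}.

We need the following classical facts, see \cite[Chap.~11]{Ol}. For $|\arg z|\leq14\pi/15$,
\[
1/\Ai(z)=2\sqrt\pi\,z^{1/4}e^{\frac23z^{3/2}}a(z^{3/2}),
\]
where $a$ has a Gevrey expansion starting with $1$. Also $\lambda_1>1$, and $k^{-2/3}\lambda_k$ has a complete expansion in powers of $1/k$ with a positive constant term.

\begin{lemma}\label{gevrey}
With $w=v^3$, the function $e^{v^3/3}G(v)/v$ has the Gevrey expansion $C(1/(2w))$ as $w\to\infty$ with $|\arg w|\leq\pi$.
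\end{lemma}

\begin{proof}
Let $\theta=\arg w$ and $z=v^2y^2$. Let $y$ run over the two rays issued from $1$ with arguments $2(\pm\pi-\theta)/5$. On these rays $|y|\geq1/2$ and $|\arg z|\leq14\pi/15$, and at their ends $\pm\arg z\geq2\pi/3$. The contour may therefore be moved there, which gives
\[
\frac{e^{v^3/3}G(v)}v=\frac{\sqrt w}{i\sqrt\pi}\int y^{3/2}e^{w\left((y-1)^2+\frac23(y-1)^3\right)}a(wy^3)\,dy .
\]
Both terms of the exponent have an argument within $2\pi/5$ of $\pi$. So the part $|y-1|\geq1/4$ is exponentially small. On the remaining part, replace $a$ by $n$ terms of its expansion. The $j$th term is $w^{-j}$ times a Laplace integral whose amplitude is holomorphic and $O(M^jj!)$ on a fixed disc. Expanding this integral to $n-j$ terms leaves an error $O(M^nj!\,(n-j)!\,|w|^{-n})$, with a larger $M$. Since $j!\,(n-j)!\leq n!$, we obtain a Gevrey expansion, which starts with $1$.

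It remains to identify it. Let $q_*(v)=e^{v^3/3}G(v)$ and let $v\to+\infty$. For $g''=1$ and $h=1/2$, we have
\[
Kq_*(v)=e^{v^3/3}\int_0^\infty(\pi r)^{-1/2}e^{r^3/12}G(v+r)\,dr .
\]
It is enough to show that $Kq_*=1+O(v^{-\infty})$. Indeed, by Laplace's method, the expansion of $q_*$ then solves the formal equation which defines $vC$.

The range $r>v$ gives an exponentially small contribution. For $r\leq v$, write $G(v+r)$ as an integral over the line $\operatorname{Re}z=v^2$. The inner integral $\int_0^v(\pi r)^{-1/2}e^{r^3/12-zr}dr$ is bounded on this line, and $\operatorname{Re}z^{3/2}$ decreases as $|\operatorname{Im}z|$ increases. Up to an exponentially small error, we may thus keep only the segment $|\operatorname{Im}z|\leq v^2/10$. There, the inner integral has the expansion
\[
\sum_{n\geq0}\frac{\Gamma(3n+1/2)}{\sqrt\pi\,12^n\,n!}\,z^{-3n-1/2}.
\]
This is also the expansion of $2\pi\Ai(z)\Bi(z)$, since both series solve $y'''=4zy'+2y$ and have the same first term. Hence $Kq_*=J+O(v^{-\infty})$, where
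\[
J(v)=\frac{e^{v^3/3}}{2i}\int\Bi(z)e^{-zv}\,dz
\]
and the integral is over the segment. We have $(v^2-z)\Bi(z)e^{-zv}=-\partial_z\big((\Bi'(z)+v\Bi(z))e^{-zv}\big)$. So $J'(v)$ consists of endpoint terms, which are exponentially small. Finally $\Bi(z)\sim\pi^{-1/2}z^{-1/4}e^{\frac23z^{3/2}}$, and the saddle point at $z=v^2$ gives $J(v)\to1$.
\end{proof}

\begin{lemma}\label{ostrowski}
The function $G$ satisfies no algebraic ode.
\end{lemma}

\begin{proof}
The first step is Ostrowski's argument \cite{Os}. Assume that $y(s)=G(-s)$ satisfies an algebraic ode. Eliminating $s$, we get $F(y,y',\dots,y^{(n)})=0$ for a non-zero polynomial $F$ with constant coefficients. Take $F$ of least total degree, and let $D\geq2$ bound this degree. By minimality, the partial derivatives $F_i$ of $F$, evaluated at $y$, are Dirichlet series which do not all vanish. So $F_i=(b_i+o(1))e^{-\Lambda s}$ as $s\to\infty$, with $\Lambda\geq0$ and the $b_i$ not all zero.

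Let $y_k$ be the sum of the first $k-1$ terms of \eqref{dirichlet}. For each large $k$, Taylor's formula gives, as $s\to\infty$,
\[
F(y_k,\dots,y_k^{(n)})\sim-c_k\Big(\sum_ib_i(-\lambda_k)^i\Big)e^{-(\lambda_k+\Lambda)s}.
\]
The left-hand side is a finite sum of exponentials. Therefore
\begin{equation}\label{semigroup}
\lambda_k+\Lambda=\lambda_{i_1}+\dots+\lambda_{i_d},\qquad d\leq D,\quad i_1,\dots,i_d<k .
\end{equation}

We next bound the integer coordinates of $\lambda_k$. The largest term $\mu$ on the right of \eqref{semigroup} lies in $[\lambda_k/D,\lambda_{k-1}]$. For large $k$,
\[
\lambda_{i_1}^3+\dots+\lambda_{i_d}^3\leq\mu^3+(\lambda_k+\Lambda-\mu)^3\leq\lambda_k^3-1 .
\]
Indeed, by convexity, the last inequality need only be checked at the two endpoints. It is clear at $\lambda_k/D$. At $\lambda_{k-1}$ it follows from $\lambda_k-\lambda_{k-1}\to0$ and $\lambda_k^3-\lambda_{k-1}^3\to\infty$. Take $R$ large and let $\vartheta=(\Lambda,\lambda_1,\dots,\lambda_{R-1})$. By induction from \eqref{semigroup}, we can write $\lambda_k=\langle n_k,\vartheta\rangle$ with $n_k\in\mathbb Z^R$ and $|n_k|_1\leq\lambda_k^3=O(k^2)$.

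Let $\Delta$ be the forward difference operator and $M=2R+1$. The $R+1$ integer vectors $\Delta^{jM}n_k$, $0\leq j\leq R$, are $O(k^2)$. By Cramer's rule, they satisfy a non-trivial linear relation with integer coefficients $u_j=O(k^{2R})$. Hence $\sum_ju_j\Delta^{jM}\lambda_k=0$. But $\Delta^{jM}\lambda_k$ is equivalent to a non-zero constant times $k^{2/3-jM}$. For large $k$, the first term with $u_j\neq0$ dominates the sum of the others, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Suppose that $C$ satisfies an algebraic ode. By Lemma \ref{gevrey} and Watson's theorem, so does $e^{v^3/3}G(v)/v$. Then so does $G$, contrary to Lemma \ref{ostrowski}.
\end{proof}

\section{Outer billiards and conics}\label{billiard}

\noindent For polynomial integrals, Proposition \ref{propB} goes back to Tabachnikov \cite{Ta}, under a non-degeneracy assumption, and to Glutsyuk and Shustin \cite{GS}. Glutsyuk \cite{Gl} treated rational integrals. The integral given by Lemma \ref{algebraic} may be multivalued, so we include a proof. As in \cite{GS,Gl}, we examine the local branches of the curve.

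Any germ with non-zero curvature is affinely equivalent to the dual of some $g$. So Lemma \ref{integral} provides a first integral $Z$ vanishing on it, with $dZ\neq0$, which is unique up to composition with a series in one variable. We say that the germ has property $(\mathrm A_D)$ if $F(\xi,\eta,Z)=0$ for a non-zero $F\in\C[[z]][\xi,\eta]$ of degree at most $D$ in $(\xi,\eta)$. This property is affine invariant and does not depend on the choice of $Z$.

It is also preserved under convergence of all Taylor coefficients to those of a germ with non-zero curvature. To see this, write the germ as $\eta=\varphi(\xi)$ near $\xi_0$ and the level curves of $Z$ as $\eta=Y(\xi,z)$, with $Y(\xi_0,z)=\varphi(\xi_0)+z$. By Lemma \ref{integral}, the coefficients of $Y$ are polynomials in those of $\varphi$ and in $1/\varphi''(\xi_0)$. Property $(\mathrm A_D)$ means that the Wronskian in $\xi$ of the series $\xi^iY^j$, $i+j\leq D$, vanishes, and this is a closed condition.

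\begin{lemma}\label{monomial}
Let $a>b$ be coprime non-zero integers with $N=a+b>0$. If the curve $\gamma(s)=(s^a,s^b)$ has property $(\mathrm A_D)$ at $s=1$, then $(a,b)=(2,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: an invariant algebraic curve.} Symmetric points on the tangent at $\gamma(s)$ are given by
\[
\ell^\pm(s,w)=\big(s^a(1\pm aw),\,s^b(1\pm bw)\big).
\]
The billiard map $(s,w)\mapsto(s',w')$ is the solution of $\ell^-(s',w')=\ell^+(s,w)$, for small $w$, other than $(s,-w)$. At $\ell^+$ we have $\log(\eta^a\xi^{-b})=ab(a-b)(w^2/2-Nw^3/3+\cdots)$. It follows that
\begin{equation}\label{map}
s'=s\big(1+2w+O(w^2)\big),\qquad w'=w-\tfrac23Nw^2+O(w^3).
\end{equation}
Write $Z(\ell^\pm(s,w))=\alpha(s)w^2+O(w^4)$. Invariance under \eqref{map} gives $s\alpha'=\frac23N\alpha$.

The field $X=a\xi\partial_\xi+b\eta\partial_\eta$ generates linear maps which preserve $\gamma$. So $XZ$ is a first integral, and $XZ=\frac23NZ+O(Z^2)$. After a formal change of variable in $Z$, we may assume that $XZ=\frac23NZ$. Split $F$ into its homogeneous parts for the weights $a,b,\frac23N$. These are polynomials. Evaluated at $(\xi,\eta,Z)$, they are eigenvectors of $X$ with distinct eigenvalues, and finitely many of them survive modulo any given power of $Z$. Hence each of them vanishes, and $Z$ is algebraic. After multiplication by a constant,
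\[
Z(\ell^\pm(s,w))=s^{2N/3}w^2\chi(w),\qquad\chi\ \text{algebraic},\quad\chi(0)=1 .
\]

Consider the algebraic branch $w=\epsilon^N$, $s=\epsilon^{-3}\chi(w)^{-3/(2N)}$. The map \eqref{map} preserves it and acts by $\epsilon\mapsto\epsilon'=\epsilon-\frac23\epsilon^{N+1}+\cdots$. Note that a meromorphic germ invariant under this map is constant. Let $\Sigma$ be the compact Riemann surface of the curve traced by $(s,w)$, and $\Gamma$ that of the curve traced by $\ell^-$. Since $\ell^+(\epsilon)=\ell^-(\epsilon')$, the points $\ell^\pm$ define two non-constant maps $\pi_\pm:\Sigma\to\Gamma$. For $\omega=b\eta\,d\xi-a\xi\,d\eta$, a direct computation gives
\begin{equation}\label{form}
\pi_+^*\omega=\pi_-^*\omega=ab(b-a)\,s^Nw\,dw .
\end{equation}
This form has a pole of order $N+1\geq2$ at $\epsilon=0$.

\emph{Step 2: $\omega$ is exact.} Let $S\subset\Gamma$ be the set of poles of $\omega$. By \eqref{form}, $\pi_+^{-1}S=\pi_-^{-1}S$. Each class in $H^1(\Gamma\setminus S,\C)$ is represented uniquely by a form $\omega_1+\overline{\omega_2}$, where $\omega_1$ is holomorphic apart from simple poles in $S$ and $\omega_2$ is holomorphic. Represent the class of $\omega$ in this way. Uniqueness on $\Sigma$ gives $\pi_+^*\omega_j=\pi_-^*\omega_j$. So the functions $\omega_j/\omega$ are invariant under $\epsilon\mapsto\epsilon'$, hence constant. They vanish at $\epsilon=0$, so $\omega_1=\omega_2=0$.

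Thus $\omega$ is a multiple of $dn$ for a meromorphic function $n$ on $\Gamma$. The difference $n\circ\pi_+-n\circ\pi_-$ is constant. It is not zero, since $n$ is not invariant, and we normalize it to be $1$. In particular $\pi_+$ and $\pi_-$ have the same degree $k$.

\emph{Step 3: $n$ has degree one.} Otherwise $n$ has a finite critical value, and we can choose one, $n_0$, such that $n_0+1$ is not critical. For generic $\nu$ near $n_0$, the points of $\Sigma$ form the edges of a $k$-regular bipartite graph between $n^{-1}(\nu)$ and $n^{-1}(\nu+1)$. There are no multiple edges, because $\ell^+$ and $\ell^-$ determine $(s,w)$. Monodromy around $n_0$ is an automorphism of this graph. It fixes $n^{-1}(\nu+1)$ pointwise and sends some $\ell_1\in n^{-1}(\nu)$ to $\ell_2\neq\ell_1$. So $\ell_1$ and $\ell_2$ have the same neighbours. This forces $k\geq2$, and they have two common neighbours $\ell'\neq\ell''$.

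We have found a quadrilateral whose sides $\ell_1\ell'$, $\ell_1\ell''$, $\ell_2\ell'$, $\ell_2\ell''$ touch $\gamma$ at their midpoints $\gamma(s_1),\dots,\gamma(s_4)$. The set of ratios $s_2/s_1$ occurring in such quadrilaterals is constructible, hence finite or cofinite. If it were finite, $\ell_1$ would stay on finitely many orbits of $X$ as $\nu$ varies. This is impossible, because $\omega$ vanishes on these orbits but not on $\Gamma$. By scaling, we thus have such a quadrilateral with $s_1=1-\delta$ and $s_2=1+\delta$ for every small $\delta\neq0$.

Let $\delta\to0$. Then $\ell_1,\ell',\ell''$ tend to $\gamma(1)$. The tangent at $\gamma(s)$ has the equation $b\xi s^{-a}-a\eta s^{-b}=b-a$, so $s_3$ and $s_4$ stay in a compact subset of $\C\setminus\{0\}$. Moreover,
\begin{equation}\label{parallelogram}
\gamma(s_3)-\gamma(s_4)=(\ell'-\ell'')/2=\gamma(s_1)-\gamma(s_2).
\end{equation}
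As $\gamma$ is injective, the distinct numbers $s_3$ and $s_4$ have a common limit $s_*$ along a subsequence. The point $\ell_2$ where their tangents meet tends to $\gamma(s_*)$. From $\ell_2=2\gamma(s_3)-\ell'$ we deduce that $s_*=1$. A point near $\gamma(1)$ lies on at most two tangents with parameter near $1$, and $s_3\neq s_1$, $s_4\neq s_2$ since $\ell_2\neq\ell_1$. Hence \eqref{map} gives $s_3=1-3\delta+O(\delta^2)$ and $s_4=1+3\delta+O(\delta^2)$. This contradicts \eqref{parallelogram}.

\emph{Step 4: conclusion.} Now $\Gamma$ is parametrized by rational functions $\ell(n)=(\xi(n),\eta(n))$, with $\ell^-=\ell(n)$ and $\ell^+=\ell(n+1)$. So $s$ and $w$ are rational functions of $n$. By \eqref{form}, $s^Nw\,dw/dn$ is a non-zero constant. Near $\epsilon=0$, $n$ is of order $\epsilon^{-N}$ and $s$ is of order $\epsilon^{-3}$. Thus $N$ divides $3$. If $b>0$, this gives $(a,b)=(2,1)$.

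If $b<0$, then $\eta(n)\to0$ as $n\to\infty$, so $\eta$ has a finite pole. Choose a pole $n_0$ such that $n_0+1$ is not a pole. Since $\eta(n+1)/\eta(n)=(1+bw)/(1-bw)$, we get $w(n_0)=-1/b$. Then $s^b$ has a pole at $n_0$, that is, $s(n_0)=0$. So $s^Nw\,dw/dn$ vanishes at $n_0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
An algebraic series converges, and $\gamma$ is a level curve of $A$. So $\gamma$ is a germ of an irreducible algebraic curve, which we also denote by $\gamma$. It lifts to an irreducible curve in the normalization of the surface $z=A(\xi,\eta)$. Outside a finite subset of the lifted curve, the projection to the plane is a local isomorphism and $dz\neq0$. The invariance of $A$ persists there by analytic continuation. Hence, for some $D$, property $(\mathrm A_D)$ holds at all but finitely many points of $\gamma$.

Let $\varkappa=((\eta'')^{-2/3})''$, the derivatives being taken in $\xi$ along $\gamma$. Up to a constant factor, this is the affine curvature. Its cube is a rational function on $\gamma$, which an affine change of coordinates multiplies by a constant. Suppose that $\gamma$ is not a conic. By Monge's equation, $\varkappa^3$ is not constant, so it has a pole on the compact Riemann surface of $\gamma$.

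At this point, the affine functions have three distinct orders, one of which is $0$. So we can choose affine coordinates and a local parameter such that $\xi=s^a$ and $\eta=s^b(1+O(s))$, with $a,b$ distinct and non-zero. Then $\varkappa=O(s^{-2(a+b)/3})$, whence $a+b>0$. The germs of $(\delta^{-a}\xi,\delta^{-b}\eta)$ at $s=\delta$ converge to the monomial curve as $\delta\to0$. By Lemma \ref{monomial}, $b=2a>0$, after exchanging the coordinates if necessary.

We thus have a Puiseux expansion $\eta=\xi^2+c\xi^\rho+\cdots$ at $\xi=0$, with $c\neq0$ and $\rho>2$ rational. If $\rho=3$, replacing $\xi$ by $\xi+c\eta/2$ increases $\rho$, so we may assume that $\rho\neq3$. Since $\varkappa$ is unbounded, $\rho<4$. Hence $\rho$ is not an integer.

The rescaled germs at $\xi=1$ are $\varphi_\delta(\xi)=\xi^2+\varepsilon(\xi^\rho+o(1))$, where $\varepsilon=c\,\delta^{a(\rho-2)}$. Write their level curves as $Y=\xi^2+z+\varepsilon R_\delta(\xi,z)$. By polynomial dependence, $R_\delta$ converges coefficientwise to a series $R$. Each $R_\delta$ satisfies with $\xi$ a polynomial relation of degree at most $2D$ over $\C((z))$. By the Wronskian criterion, so does $R$.

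The invariance of the level curves gives $Y(\xi+w,z)-Y(\xi-w,z)=2w\varphi_\delta'(\xi)$, where $z$ is a series in $\xi-1$ and $w^2$ which tends to $-w^2$. In the limit,
\[
R(\xi+w,-w^2)-R(\xi-w,-w^2)=2\rho w\,\xi^{\rho-1}.
\]
Therefore
\[
\partial_\xi R(\xi,-w^2)=\frac{w\partial_\xi}{\sinh(w\partial_\xi)}\,\rho\,\xi^{\rho-1}=\xi^{\rho-1}\Psi(w^2/\xi^2),
\]
where the $j$th coefficient of $\Psi$ has modulus equivalent to $2\pi^{-2j}|\rho(\rho-1)\cdots(\rho-2j)|$. Since $\rho$ is not an integer, $\Psi$ diverges. On the other hand, $\Psi(-z/\xi^2)$ is algebraic over $\C[[z]][\xi]$. Take a non-zero homogeneous part of its equation, with weight $1$ for $\xi$ and $2$ for $z$. This shows that $\Psi$ is an algebraic series, so it converges. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks and some comments}

\subsection{}
Theorem \ref{thm} concerns formulas in which the starting point is free, as it is for lines, square roots and parabolas. It does not exclude a formula valid for one special starting point, such as those given by the method of images \cite{Da,Le}. Nor does it conflict with the series of \cite{DW}, whose terms are integrals of unbounded dimension. Some smoothness is needed, since piecewise linear curves lead to Gaussian integrals of finite dimension.

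\subsection{}
We expect that the countable set of exceptional volatilities in Theorem \ref{thm}(1) is always empty. We have proved this only for the monomials of Corollary \ref{cor}. A formula in which the volatility, or the amplitude of the curve, is a free parameter is excluded for every smooth curve other than a conic.

\subsection{}
The map $S^{(\beta)}$ sends the line $\xi t+\eta$ to the line $(\xi+\beta\eta)t+\eta$, and time inversion exchanges $\xi$ and $\eta$. Adding an affine function to a curve translates the plane of lines. All these transformations are affine in $(\xi,\eta)$, so they conjugate outer billiards and preserve conics. This explains why the identities of \cite{AP1,AP2}, applied to the classical examples, produce only conics.

\subsection{}
The identities of \cite{AP1} also hold for Bessel processes. Our proof of Lemma \ref{symmetry} uses the invariance of Brownian motion under translations in space, and we leave the classification for Bessel processes open.

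\begin{thebibliography}{99}

\bibitem{AP1} L.~Alili and P.~Patie, Boundary crossing identities for diffusions having the time inversion property, \emph{J. Theoret. Probab.} 23 (2010), 65--84.

\bibitem{AP2} L.~Alili and P.~Patie, Boundary crossing identities for Brownian motion and some nonlinear ODE's, \emph{Proc. Amer. Math. Soc.} 142 (2014), 3811--3824.

\bibitem{Ba} W.~Balser, \emph{Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}, Springer, 2000.

\bibitem{Br} L.~Breiman, First exit times from a square root boundary, \emph{Proc. Fifth Berkeley Symp.}, Vol.~II, Part 2 (1967), 9--16.

\bibitem{Da} H.~E.~Daniels, The minimum of a stationary Markov process superimposed on a U-shaped trend, \emph{J. Appl. Probab.} 6 (1969), 399--408.

\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F.~Singer, On the nature of the generating series of walks in the quarter plane, \emph{Invent. Math.} 213 (2018), 139--203.

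\bibitem{DW} J.~Durbin and D.~Williams, The first-passage density of the Brownian motion process to a curved boundary, \emph{J. Appl. Probab.} 29 (1992), 291--304.

\bibitem{Fe1} B.~Ferebee, The tangent approximation to one-sided Brownian exit densities, \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 309--326.

\bibitem{Fe2} B.~Ferebee, An asymptotic expansion for one-sided Brownian exit densities, \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983), 1--15.

\bibitem{Gl} A.~Glutsyuk, On rationally integrable planar dual and projective billiards, arXiv:2112.07056.

\bibitem{GS} A.~Glutsyuk and E.~Shustin, On polynomially integrable planar outer billiards and curves with symmetry property, \emph{Math. Ann.} 372 (2018), 1481--1501.

\bibitem{Gr} P.~Groeneboom, Brownian motion with a parabolic drift and Airy functions, \emph{Probab. Theory Related Fields} 81 (1989), 79--109.

\bibitem{KM} E.~G.~Kalnins and W.~Miller, Jr., Lie theory and separation of variables.~5, \emph{J. Math. Phys.} 15 (1974), 1728--1737.

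\bibitem{Ko} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{Le} H.~R.~Lerche, \emph{Boundary Crossing of Brownian Motion}, Lecture Notes in Statistics 40, Springer, 1986.

\bibitem{Me} R.~B.~Melrose, Equivalence of glancing hypersurfaces, \emph{Invent. Math.} 37 (1976), 165--191.

\bibitem{Mu} D.~Muravey, Lie symmetries methods in boundary crossing problems for diffusion processes, arXiv:1807.03700.

\bibitem{No} A.~A.~Novikov, On stopping times for a Wiener process, \emph{Theory Probab. Appl.} 16 (1971), 449--456.

\bibitem{Ol} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Os} A.~Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, \emph{Math. Z.} 8 (1920), 241--298.

\bibitem{Pe} G.~Peskir, On integral equations arising in the first-passage problem for Brownian motion, \emph{J. Integral Equations Appl.} 14 (2002), 397--423.

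\bibitem{RS} H.~Robbins and D.~Siegmund, Boundary crossing probabilities for the Wiener process and sample sums, \emph{Ann. Math. Statist.} 41 (1970), 1410--1429.

\bibitem{Sa} P.~Salminen, On the first hitting time and the last exit time for a Brownian motion to/from a moving boundary, \emph{Adv. Appl. Probab.} 20 (1988), 411--426.

\bibitem{Ta} S.~Tabachnikov, On algebraically integrable outer billiards, \emph{Pacific J. Math.} 235 (2008); arXiv:0708.0255.

\end{thebibliography}

\end{document}
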